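\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

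\title[Dirac operators with $\delta$-shell potentials of arbitrary strength]
{Approximation of Dirac operators with $\boldsymbol{\delta}$-shell potentials
of arbitrary strength: dynamics, scattering, and Klein's paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac operators with Hermitian matrix potentials squeezed onto a compact curve
in $\R^2$ or surface in $\R^3$ are compared with the limiting $\delta$-shell
operator, without any smallness assumption. For all noncritical interactions
the evolution of scattering states converges uniformly in time, the scattering
matrices converge in the mean over the energy, and the resonances converge away
from the real axis. A Weyl law is proved for the number of states which the
potential lifts out of the Dirac sea. If its constant is nonzero, as happens for
electrostatic potentials of strength larger than $\pi/2$, then the scattering
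matrices converge at no single energy. For these potentials and smooth surfaces
with a nonclosed geodesic the spectrum fills the whole mass gap in the limit.
\end{abstract}

\maketitle

\section{Introduction}

A $\delta$-potential on a hypersurface $\Sigma$ stands in for a regular
potential concentrated in a thin layer around $\Sigma$. This idealization is
legitimate to the extent that both models predict the same bound states, time
evolution, scattering amplitudes, and resonances. For Schr\"odinger operators
we refer to \cite{AGHH05,BEHL17}. Dirac operators with $\delta$-shell
potentials go back to \cite{DES89}. Their spectral theory on general surfaces
was developed in \cite{AMV14,BEHL19} and many later papers, and their
scattering theory in \cite{BHMP20}.

In the relativistic case the interaction strength is renormalized in the limit
of a thin layer. \v{S}eba \cite{S89} found this in one dimension and attributed
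it to Klein's paradox. In dimensions two and three, strong resolvent
convergence for special classes of potentials was obtained in
\cite{MP18,CLMT23,Z23}. Behrndt, Holzmann, and Stelzer-Landauer proved norm
resolvent convergence for small Hermitian potentials in \cite{BHS23}, and for
the potentials $\eta I_N+\tau\beta$ with $\eta^2-\tau^2<\pi^2/4$ in
\cite{BHS25}. They showed that this bound cannot be improved by two
counterexamples, one with a critical strength and one with $\Sigma$ a straight
line. Which predictions of the $\delta$-shell model remain correct for stronger
potentials, and how the others fail, is not decided by these results. As far as
we know, the convergence of the scattering data on general shells has not been
studied even for small potentials. Resonances were recently treated in two
other regimes, namely for large mass barriers \cite{D26} and for almost
confining shells \cite{E26}.

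The present paper contributes to this problem in three ways.
\begin{itemize}
\item[(i)] The $\delta$-shell model is justified for the long time dynamics,
the scattering matrix, and the resonances for all noncritical Hermitian
potentials, however large.
\item[(ii)] Klein's paradox is made quantitative. The number of states lifted
out of the Dirac sea obeys a Weyl law in the inverse thickness of the layer.
\item[(iii)] These states are shown to destroy the convergence at every fixed
energy. The threshold $\pi^2/4$ is thereby sharp on every compact shell.
\end{itemize}

Let $\theta\in\{2,3\}$, $N=2\theta-2$, $m\in\R$, and let
$H=-i(\alpha\cdot\nabla)+m\beta$ be the free Dirac operator in
$L^2(\R^\theta;\C^N)$. Let $\Omega_+\subset\R^\theta$ be a bounded open set
with $C^2$-boundary $\Sigma$ and outer unit normal $\nu$, and put
$\Omega_-=\R^\theta\setminus\overline{\Omega_+}$. We write $\Omega_\e$ for the
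set of points $x=x_\Sigma+t\nu(x_\Sigma)$ with $x_\Sigma\in\Sigma$ and
$|t|<\e$, and fix $\e_1>0$ such that $(x_\Sigma,t)$ are $C^1$-coordinates in
$\Omega_{4\e_1}$. Given
\begin{equation}\label{qV}
V=V^*\in W^1_\infty(\Sigma;\C^{N\times N}),\qquad
q\in L^\infty((-1,1);\R),\quad \int_{-1}^1q(s)\,ds=1,
\end{equation}
we extend $q$ by zero and define for $\e\in(0,\e_1)$, as in \cite{BHS23},
\[
H_\e=H+V_\e,\qquad V_\e(x_\Sigma+t\nu(x_\Sigma))=\frac1\e V(x_\Sigma)\,
q\Bigl(\frac t\e\Bigr),
\]
with $V_\e=0$ outside $\Omega_\e$. Put $A=(\alpha\cdot\nu)V$. The limit
operator $H_0$ is the closure of the operator which acts as
$-i(\alpha\cdot\nabla)+m\beta$ in $\Omega_\pm$ and has the domain
\[
\mathcal D_0=\bigl\{u\in H^1(\Omega_+;\C^N)\oplus H^1(\Omega_-;\C^N):
u_-=e^{-iA}u_+\text{ on }\Sigma\bigr\}.
\]
Whenever $\cos(A/2)$ is invertible, this is the transmission condition of
$H+\widetilde V\delta_\Sigma$ with the renormalized strength
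$\widetilde V=2(\alpha\cdot\nu)\tan(A/2)$ of \cite{BHS23}. We call $V$
\emph{noncritical} if $\dom H_0=\mathcal D_0$. For example,
$V=\eta I_N+\tau\beta$ with real constants is noncritical unless
$\eta^2-\tau^2=(j+\frac12)^2\pi^2$ for an integer $j$; see
\cite[Section~1]{BHS25} and the references there.

Let $\cJ=\R\setminus[-|m|,|m|]$. For $\e\in[0,\e_1)$ let $W_\e^\pm$ be the
strong limits of $e^{itH_\e}e^{-itH}$ as $t\to\pm\infty$, and let $S_\e(E)$,
$E\in\cJ$, be the scattering matrix. If $\e>0$ or $V$ is noncritical, then
$S_\e$ extends meromorphically to $\cU=\{z\in\C:\Re z\in\cJ\}$. Its poles lie
in the lower half-plane and are called \emph{resonances}; see
Section~\ref{sec_S}. Our first result is the following.

\begin{theorem}\label{thm1}
Let $V$ and $q$ be as in \eqref{qV}. Then $H_0$ is self-adjoint, the operators
$W_\e^\pm$ exist, and the following holds as $\e\to0+$.
\begin{itemize}
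\item[\textup{(i)}] $W_\e^\pm\to W_0^\pm$ strongly, and
\[
\sup_{\pm t\ge0}\bigl\|e^{-itH_\e}u-e^{-itH_0}u\bigr\|\to0,
\qquad u\in\ran W_0^\pm.
\]
\end{itemize}
Assume now that $V$ is noncritical, and let $\Delta\subset\cJ$ be a compact
interval. Then $\ran W_0^\pm=\ran\one_\cJ(H_0)$, and in addition:
\begin{itemize}
\item[\textup{(ii)}] With the Hilbert--Schmidt norm $\|\cdot\|_2$ one has
\[
\int_\Delta\|S_\e(E)-S_0(E)\|_2^2\,dE\to0.
\]
\item[\textup{(iii)}] Let $\mathcal O$ be a bounded open set with closure in
$\{z\in\cU:\Im z<0\}$ and with no resonance of $H_0$ on its boundary. For small
$\e$ the operators $H_\e$ and $H_0$ have the same number of resonances in
$\mathcal O$, counted with multiplicities.
\item[\textup{(iv)}] If $H_\e\to H_0$ in the norm resolvent sense, then
$S_\e\to S_0$ uniformly on $\Delta$ and
\begin{equation}\label{alltime}
\sup_{t\in\R}\bigl\|(e^{-itH_\e}-e^{-itH_0})\one_\Delta(H_0)\bigr\|\to0.
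\end{equation}
\end{itemize}
\end{theorem}

For smooth data the convergence in (ii) is the first term of a complete
asymptotic expansion.

\begin{theorem}\label{thm2}
Let $\Sigma$ and $V$ be $C^\infty$-smooth, let $V$ be noncritical, and let
$\Delta\subset\cJ$ be a compact interval. There are continuous trace class
valued functions $S^{(1)},S^{(2)},\dots$ on $\cJ$ such that for every $n\in\N$
\[
\biggl(\int_\Delta\Bigl\|S_\e(E)-S_0(E)-\sum_{j=1}^{n-1}\e^jS^{(j)}(E)
\Bigr\|_2^2\,dE\biggr)^{1/2}=\mathcal O(\e^n).
\]
Moreover, there is $c>0$ such that for every $n$ and all sufficiently small
$\e$ the operator $H_\e$ has no resonance with $\Re z\in\Delta$ and
$-c\le\Im z\le-\e^n$.
\end{theorem}

In particular, $S_\e(E)=S_0(E)+\mathcal O(\e)$ outside a set of energies whose
measure is smaller than any power of $\e$. Next we show that for strong
potentials this exceptional set keeps returning to every energy.

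For a self-adjoint unitary $J$ and a compact self-adjoint $K$ let $\ind(J,K)$
be the net number of eigenvalues of $J+gK$ that become negative as $g$
increases from $0$ to $1$. With the convention $\sign0=1$ we set, for
$E\in\R\setminus\{\pm m\}$,
\[
\cN_\e(E)=\ind\bigl(\sign V_\e,\;|V_\e|^{1/2}\Re(H-E-i0)^{-1}|V_\e|^{1/2}\bigr).
\]
For $|E|<|m|$ this is, by the Birman--Schwinger principle, the net number of
eigenvalues of $H+gV_\e$ that cross $E$ upwards while the potential is switched
on. For its meaning on the continuous spectrum see \cite{P11}. For
$x_\Sigma\in\Sigma$ and a tangent vector $\xi\ne0$ at $x_\Sigma$ consider
\[
h(x_\Sigma,\xi)=-i(\alpha\cdot\nu(x_\Sigma))\frac d{ds}+\alpha\cdot\xi
\quad\text{in }L^2(\R;\C^N).
\]
With $V=V(x_\Sigma)$, the corresponding number for $h+Vq$ at energy zero is
\[
\cN(x_\Sigma,\xi)=\ind\bigl(\sign(Vq),\;|Vq|^{1/2}h(x_\Sigma,\xi)^{-1}|Vq|^{1/2}\bigr).
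\]

\begin{theorem}\label{thm3}
Let $V$ and $q$ be as in \eqref{qV}. For every $E\in\R\setminus\{\pm m\}$,
\begin{equation}\label{weyl}
\lim_{\e\to0+}\e^{\theta-1}\cN_\e(E)=\mathfrak c:=\frac1{(2\pi)^{\theta-1}}
\int_\Sigma\int_{T_{x_\Sigma}\Sigma}\cN(x_\Sigma,\xi)\,d\xi\,d\sigma(x_\Sigma).
\end{equation}
If $\mathfrak c\neq0$, then the following holds.
\begin{itemize}
\item[\textup{(i)}] Every $E\in(-|m|,|m|)$ is an eigenvalue of $H_\e$ for
arbitrarily small values of $\e$.
\item[\textup{(ii)}] For every $E\in\cJ$, every $\zeta\neq1$ with $|\zeta|=1$
is an eigenvalue of $S_\e(E)$ for arbitrarily small values of $\e$. In
particular, $S_\e(E)$ has no limit in the operator norm.
\item[\textup{(iii)}] If $V$ is noncritical, then every $E\in\cJ$ is a limit of
resonances of $H_{\e_n}$ for some sequence $\e_n\to0$.
\end{itemize}
\end{theorem}

For smooth data the resonances in (iii) have widths $\mathcal O(\e^\infty)$ by
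Theorem~\ref{thm2}. For electrostatic and Lorentz scalar potentials the
constant $\mathfrak c$ is computed in Lemma~\ref{lem_fibre}, and one obtains a
dichotomy.

\begin{corollary}\label{cor}
Let $q\ge0$ and $V=\eta I_N+\tau\beta$ with $\eta,\tau\in C^1(\Sigma;\R)$,
where $\eta\ge0$ or $\eta\le0$ on $\Sigma$, and put $d=\eta^2-\tau^2$.
\begin{itemize}
\item[\textup{(i)}] If $\max d<\pi^2/4$, then $S_\e\to S_0$ locally uniformly
on $\cJ$, and \eqref{alltime} holds for every $\Delta$.
\item[\textup{(ii)}] If $\max d>\pi^2/4$, then $\mathfrak c\ne0$. Hence
$S_\e(E)$ converges for no $E\in\cJ$, and \eqref{alltime} fails for every
$\Delta$ of positive length.
\end{itemize}
\end{corollary}

For constant noncritical $\eta,\tau$ and $\theta=3$ the operator $H_0$ has only
finitely many eigenvalues in the mass gap \cite{BEHL19}. Above the threshold
the regular model behaves in the opposite way.

\begin{theorem}\label{thm4}
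Let $\theta=3$, $q\geq0$, and $V=\eta I_4+\tau\beta$ with real constants such
that $\eta^2-\tau^2>\pi^2/4$. If $\Sigma$ is $C^\infty$-smooth and has a
nonclosed geodesic, then
\[
\sup_{E\in\R}\dist(E,\sigma(H_\e))\to0\qquad\text{as }\e\to0+.
\]
\end{theorem}

The assumption on the geodesics holds, for instance, whenever a component of
$\Sigma$ has positive genus; cf.\ \cite{B78}.

The paper is organized as follows. In Section~\ref{sec_prelim} we prove strong
resolvent convergence and express $S_\e$ through the resolvent of $H_\e$ far
from $\Sigma$. This yields convergence of $S_\e(z)$ for $\Im z>0$. On the real
axis no uniform resolvent bound is available, and in Section~\ref{sec_real} we
use unitarity instead: $\|S_\e-S_0\|_2^2$ is the real part of a holomorphic
function, so its mean value is controlled by nonreal energies.
Section~\ref{sec_layer} contains a boundary layer expansion, and
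Section~\ref{sec_weyl} a Szeg\H{o} type limit theorem which leads to
\eqref{weyl}. The main results are proved in Section~\ref{sec_main}. The
quasimodes needed for Theorem~\ref{thm4} are constructed in
Appendix~\ref{app}.

\subsection*{Notations}
The Dirac matrices $\alpha_1,\dots,\alpha_\theta,\beta\in\C^{N\times N}$ are
anticommuting Hermitian involutions, and $\alpha\cdot x=\sum_j\alpha_jx_j$.
Inner products are linear in the first argument. The norm of the Schatten class
$\mathfrak S_p$ is $\|\cdot\|_p$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We
write $R(z)=(H-z)^{-1}$ and $R_\e(z)=(H_\e-z)^{-1}$, so that $R_0(z)$ belongs
to the $\delta$-shell operator, and $\cU_+=\{z\in\cU:\Im z>0\}$. Constants $C$
are independent of $\e$.

\section{Preliminaries}\label{sec_prelim}

This section collects the facts on $H_0$, outgoing solutions, and the
scattering matrix that are used later. The methods are known. We include the
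proofs because arbitrary matrices $V$ have to be covered.

\subsection{The limit operator}

The first step of the next proof is the mollifier argument of Lax and Phillips
\cite{LP60}, and the second follows \cite{CLMT23,Z23}.

\begin{proposition}\label{prop_strong}
The operator $H_0$ is self-adjoint, and $H_\e\to H_0$ in the strong resolvent
sense.
\end{proposition}

\begin{proof}
Choose $\rho\in C_c^\infty((-2\e_1,2\e_1))$ with $\rho=1$ on $[-\e_1,\e_1]$. In
$\Omega_{2\e_1}$ define
\[
U_\e=\exp\Bigl(iA(x_\Sigma)\rho(t)\int_{t/\e}^\infty q(s)\,ds\Bigr),\qquad
U_0=\exp\bigl(iA(x_\Sigma)\rho(t)\one_{t<0}\bigr),
\]
and extend both by $I_N$. Then $\mathcal D_0=U_0H^1(\R^\theta;\C^N)$.

\textit{Step 1.} From $A^*(\alpha\cdot\nu)=(\alpha\cdot\nu)A$ we get
$(e^{iA})^*(\alpha\cdot\nu)e^{iA}=\alpha\cdot\nu$, so $H_0$ is symmetric. Let
$u\in\dom H_0^*$. Away from $\Sigma$ it belongs to $H^1$. Hence, to show
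$u\in\dom H_0$, we may assume that $u$ is supported in a small chart with graph
coordinates $y=(y',y_\theta)$ in which $\Sigma=\{y_\theta=0\}$. Testing with
$U_0\varphi$, $\varphi\in C_c^\infty$, gives
\[
\sum_{j=1}^\theta\partial_{y_j}(a_jU_0^{-1}u)\in L^2,\qquad
a_j=U_0^*(\alpha\cdot\nabla y_j)U_0.
\]
The $a_j$ are Lipschitz on each side of $\Sigma$. The matrix $a_\theta$ is
invertible, and it is continuous across $\Sigma$ because $\nabla y_\theta$ is
parallel to $\nu$ there. Thus $v=a_\theta U_0^{-1}u$ satisfies
\[
Lv:=\partial_{y_\theta}v+\sum_{j<\theta}\partial_{y_j}(a_ja_\theta^{-1}v)\in L^2,
\]
with coefficients that are uniformly Lipschitz in $y'$. Let $v_\delta$ be the
mollification of $v$ in $y'$. The equation shows that $v_\delta\in H^1$, and
$Lv_\delta\to Lv$ in $L^2$ by Friedrichs' lemma. Therefore
$U_0a_\theta^{-1}v_\delta\in\mathcal D_0$ converges to $u$ in the graph norm.

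\textit{Step 2.} Let $w\in H^1(\R^\theta;\C^N)$. Then $U_\e w\in\dom H_\e$, and
$U_\e w=U_0w$ outside $\Omega_\e$. In $\Omega_\e$ we have
$-i(\alpha\cdot\nu)\partial_tU_\e+V_\e U_\e=0$, so that
$|H_\e U_\e w|\le C(|w|+|\nabla w|)$. Hence $U_\e w\to U_0w$ and
$H_\e U_\e w\to H_0U_0w$ in $L^2$. As $\mathcal D_0$ is a core of $H_0$, this
implies strong resolvent convergence.
\end{proof}

\subsection{Outgoing solutions}

For $E\in\cJ$ let $k=\sqrt{E^2-m^2}>0$. For compactly supported $f\in L^2$
define $\Gamma(E)f\in\mathfrak h:=L^2(\mathbb S^{\theta-1};\C^N)$ by
\[
(\Gamma(E)f)(\omega)=(|E|k^{\theta-2})^{1/2}\,
\frac{E+k\,\alpha\cdot\omega+m\beta}{2E}\,\widehat f(k\omega).
\]
These maps diagonalize $H$ and extend holomorphically to $z\in\cU$. One has
$\Gamma(z)(H-z)v=0$ for compactly supported $v\in H^1$, and
$\Gamma(\bar z)^*g$ is a smooth solution of $(H-z)\phi=0$ for
$g\in\mathfrak h$. The free resolvent has boundary values $R(E\pm i0)$ on
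$\cJ$, attained continuously as maps from $\langle x\rangle^{-1}L^2$ to
$\langle x\rangle H^1$. We write $R(E)=R(E+i0)$ and recall that
$\Im R(E)=\pi\Gamma(E)^*\Gamma(E)$.

Fix a real $\chi\in C_c^\infty(\R^\theta)$ which equals $1$ on a ball
containing $\overline{\Omega_{4\e_1}}$, and let
\[
Q=[H,\chi]=-i\alpha\cdot\nabla\chi=-Q^*.
\]
For nonreal $z$ and all $\e\ge0$ the function $v=R_\e(z)f$ satisfies
\begin{equation}\label{out}
(1-\chi)v=R(z)\bigl((1-\chi)f-Qv\bigr).
\end{equation}
Let $E\in\cJ$ and let $f\in L^2$ have compact support. A solution $v$ of
$(H_\e-E)v=f$ which belongs locally to $\dom H_\e$ is called \emph{outgoing} if
\eqref{out} holds with $z=E$. In this case
\begin{equation}\label{flux}
\Im(v,f)=\pi\|\Gamma(E)f'\|^2,\qquad f'=(1-\chi)f-Qv.
\end{equation}
Indeed, take a real $\chi_1\in C_c^\infty$ equal to $1$ near
$\supp\chi\cup\supp f$. The symmetry of $H_\e$ gives
$\Im(v,f)=-\Im(\chi_1v,[H,\chi_1]v)$. The same computation for $H$ and
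$(1-\chi)v=R(E)f'$ shows that $\Im(R(E)f',f')$ has the same value.

\begin{lemma}\label{lem_lap}
Let $\e\in[0,\e_1)$, with $V$ noncritical if $\e=0$, and let $E\in\cJ$. For
compactly supported $f\in L^2$ the equation $(H_\e-E)v=f$ has a unique outgoing
solution $v=:R_\e(E)f$. If $z_n\in\cU_+$ and $z_n\to E$, then for every ball $B$
\[
\|\one_B(R_{\e_n}(z_n)-R_\e(E))\one_B\|\to0,
\]
provided that either $\e_n=\e$ for all $n$, or $\e=0$ and $H_{\e_n}\to H_0$ in
the norm resolvent sense.
\end{lemma}

\begin{proof}
Let $v$ be outgoing with $f=0$. By \eqref{flux}, $\Gamma(E)f'=0$, so
$(1-\chi)v=R(E\pm i0)f'$ for both signs. Near infinity the components of $v$
thus solve the Helmholtz equation with both radiation conditions, and they
vanish there by Rellich's theorem. For $\e>0$, unique continuation for Dirac
operators with bounded potentials \cite{BG87} gives $v=0$. For $\e=0$ the
function $v$ is real analytic off $\Sigma$. If it vanishes on one side of a
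piece of $\Sigma$, then both traces vanish there, so $v$ solves the free
equation across this piece and vanishes on the other side too. Again $v=0$.

We may assume $\supp\chi\subset B$. Let $f_n\rightharpoonup f$ in $L^2(B)$, and
suppose that $v_n=R_{\e_n}(z_n)f_n$ is bounded in $L^2(B)$. We have \eqref{out}
and
\[
\chi v_n=R_{\e_n}(i)\bigl(\chi f_n+Qv_n+(z_n-i)\chi v_n\bigr).
\]
Here $R_{\e_n}(i)\to R_\e(i)$ in norm, and $\one_BR_\e(i)$ is compact because
$\dom H_\e\subset H^1(\R^\theta\setminus\Sigma;\C^N)$. Hence $(v_n)$ is
precompact in $L^2_{\rm loc}$, and every limit point is an outgoing solution
with right-hand side $f$.

If the norms $\|\one_BR_{\e_n}(z_n)\one_B\|$ were unbounded, we could arrange
$\|v_n\|_{L^2(B)}=1$ and $f_n\to0$ along a subsequence, contradicting
uniqueness. So they are bounded, the outgoing solution exists, and $v_n$
converges to it in $L^2(B)$ whenever $f_n\rightharpoonup f$. This implies
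convergence in the operator norm.
\end{proof}

\subsection{The scattering matrix}\label{sec_S}

Let $\e$ be as in Lemma~\ref{lem_lap}. As in black box scattering
\cite[Section~4.4]{DZ19}, we define for $z\in\cU_+\cup\cJ$
\begin{equation}\label{Sdef}
S_\e(z)=I-2\pi i\,\Gamma(z)QR_\e(z)Q\,\Gamma(\bar z)^*
\quad\text{in }\mathfrak h.
\end{equation}
The operator $\Gamma(z)Q$ has a smooth compactly supported kernel and is
therefore of trace class. Thus $S_\e-I$ is $\mathfrak S_1$-valued, continuous
on $\cU_+\cup\cJ$, and holomorphic in $\cU_+$. For $z\in\cU_+$ in a fixed
compact subset of $\cU$, Proposition~\ref{prop_strong} gives
\begin{equation}\label{Scomplex}
\|S_\e(z)-I\|_1\le\frac C{\Im z},\qquad \lim_{\e\to0+}\|S_\e(z)-S_0(z)\|_1=0.
\end{equation}

Let $\phi=\Gamma(\bar z)^*g$. Since $Q\phi=(H-z)\chi\phi$ and
$2\chi Q\phi=(H-z)\chi^2\phi$, we have
\begin{equation}\label{null}
\Gamma(z)Q\phi=\Gamma(z)\chi Q\phi=0.
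\end{equation}
For $\e>0$ put $v=R_\e(z)Q\phi=\chi\phi-R_\e(z)V_\e\phi$. Applying $\Gamma(z)$
to $(H_\e-z)\chi v=\chi Q\phi+Qv$ yields $\Gamma(z)V_\e v=\Gamma(z)Qv$. Hence
\begin{equation}\label{Sstat}
S_\e(E)=I-2\pi i\,\Gamma(E)\bigl(V_\e-V_\e R_\e(E)V_\e\bigr)\Gamma(E)^*.
\end{equation}
This is the stationary formula \cite[Chapter~5]{Y92} for the fibres of
$(W_\e^+)^*W_\e^-$, extended by the identity to $(\ran\Gamma(E))^\perp$. That
\eqref{Sdef} is the scattering matrix also for $\e=0$ will follow in
Section~\ref{sec_main}.

\begin{lemma}\label{lem_unit}
Let $E\in\cJ$, $g\in\mathfrak h$, and $\phi=\Gamma(E)^*g$. Let $v$ be an
outgoing solution of $(H_\e-E)v=Q\phi+r$, where $(1-\chi)r=0$. Then
\[
\|g-2\pi i\,\Gamma(E)Qv\|^2-\|g\|^2=4\pi\Im(v,r).
\]
In particular, $S_\e(E)$ is unitary.
\end{lemma}

\begin{proof}
The left-hand side equals $4\pi^2\|\Gamma(E)Qv\|^2-4\pi\Im(v,Q\phi)$, and
$\pi\|\Gamma(E)Qv\|^2=\Im(v,Q\phi+r)$ by \eqref{flux} and \eqref{null}. With
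$r=0$ we see that $S_\e(E)$ is an isometry. It is unitary because $S_\e(E)-I$
is compact.
\end{proof}

Consequently $S_\e(z)=(S_\e(\bar z)^*)^{-1}$ continues $S_\e$ meromorphically
to $\cU$. The resonances are the points $z$ such that $\bar z\in\cU_+$ is a zero
of $\det S_\e$, and the order of this zero is their multiplicity.

\section{Analysis of the scattering matrices and of the Birman--Schwinger
operators}

In Sections~\ref{sec_real} and~\ref{sec_layer} the matrix $V$ is noncritical.
We fix compact intervals $\Delta,\Delta'\subset\cJ$ with $\Delta$ in the
interior of $\Delta'$, and choose $c>0$ so small that $S_0$ is invertible on
the rectangle $\cR=\Delta'+i[0,c]$.

\subsection{From complex to real energies}\label{sec_real}

The next lemma takes the place of a uniform limiting absorption principle.

\begin{lemma}\label{lem_real}
Let $F,G:\cR\to I+\mathfrak S_1$ be continuous, and holomorphic in the interior
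of $\cR$. Assume that $F$ is unitary on $\Delta'$ and that
$\|G\|+\|G^{-1}\|\le M$ on $\cR$. Then, with $C$ depending only on $\Delta$,
$\cR$, and $M$,
\[
\int_\Delta\|F-G\|_2^2\,dE\le C\iint_\cR y\,\|(F-G)(E+iy)\|_1\,dE\,dy
+C\max_{\Delta'}\|G^*G-I\|_1.
\]
\end{lemma}

\begin{proof}
On $\Delta'$ we have
\[
(F-G)^*(F-G)=I-G^*G+G^*(G-F)+(G-F)^*G
\]
and $G^*=G^{-1}+(G^*G-I)G^{-1}$. Hence the holomorphic function
$f=\tr(G^{-1}(G-F))$ satisfies
\[
\|F-G\|_2^2\le2\Re f+C\|G^*G-I\|_1\quad\text{on }\Delta'.
\]
Let $\varphi\ge0$ be smooth, equal to $1$ on $\Delta$, and supported in the
interior of $\Delta'$. Let $\psi\in C_c^\infty((-c,c))$ equal $1$ near $0$.
Then $\widetilde\varphi(E+iy)=(\varphi(E)+iy\varphi'(E))\psi(y)$ obeys
$|\bar\partial\widetilde\varphi|\le Cy$, and by Stokes' theorem
\[
\Bigl|\int_{\Delta'}\varphi f\,dE\Bigr|
=2\Bigl|\iint_\cR f\,\bar\partial\widetilde\varphi\,dE\,dy\Bigr|
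\le C\iint_\cR y\,\|F-G\|_1\,dE\,dy.\qedhere
\]
\end{proof}

\subsection{The boundary layer expansion}\label{sec_layer}

\begin{proposition}\label{prop_layer}
Let $\Sigma$ and $V$ be smooth. There are continuous functions
$S^{(j)}:\cU_+\cup\cJ\to\mathfrak S_1$, holomorphic in $\cU_+$, such that for
every $n\in\N$ the sum $G_{\e,n}=S_0+\sum_{j=1}^n\e^jS^{(j)}$ satisfies
\[
\|S_\e(z)-G_{\e,n}(z)\|_1\le\frac{C\e^n}{\Im z}\ \text{ on }\cR\cap\cU_+,\qquad
\|G_{\e,n}^*G_{\e,n}-I\|_1\le C\e^n\ \text{ on }\Delta'.
\]
\end{proposition}

\begin{proof}
Since $V$ is noncritical, the graph norm of $H_0$ dominates the norm of
$H^1(\R^\theta\setminus\Sigma)$. We apply this to tangential difference
quotients of $U_0^{-1}u$ and recover the normal derivatives from the equation.
This gives the usual regularity statement: if $(H_0-z)u$ is smooth up to
$\Sigma$ from both sides, then so is $u$, with the corresponding estimates.

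\textit{Step 1.} Near $\Sigma$ we have
$H-z=-i(\alpha\cdot\nu)(\partial_t-\Lambda(t))$, where $\Lambda(t)$ is a smooth
family of first order differential operators on $\Sigma$, affine in $z$. With
$s=t/\e$ this gives
\[
H_\e-z=-\frac i\e(\alpha\cdot\nu)\bigl(\partial_s+iAq(s)-\e\Lambda(\e s)\bigr)
\quad\text{in }\Omega_\e.
\]
Let $z\in\cR$ and let $f\in L^2$ be supported in $\supp\nabla\chi$. We look for
functions $u_j$ on $\R^\theta\setminus\Sigma$ and $w_j$ on $\Sigma\times[-1,1]$
such that $u_0=R_0(z)f$, $(H-z)u_j=0$ in $\Omega_\pm$ for $j\ge1$, and
\begin{equation}\label{hier}
\begin{split}
(\partial_s+iAq)w_j&=\sum_{l=0}^{j-1}\frac{s^l}{l!}\Lambda^{(l)}(0)w_{j-1-l},\\
w_j(\cdot,\mp1)&=\sum_{l=0}^j\frac{(\mp1)^l}{l!}\,\partial_t^l(u_{j-l})_\pm\big|_\Sigma .
\end{split}
\end{equation}
By variation of constants, \eqref{hier} has a solution $w_j$ if and only if
\[
(u_j)_--e^{-iA}(u_j)_+=\psi_j\quad\text{on }\Sigma,
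\]
where $\psi_0=0$ and $\psi_j\in C^\infty(\Sigma;\C^N)$ is determined by the
terms of lower index. Extend $\psi_j$ to $\Omega_-$ as
$e_j=\rho(t)\psi_j(x_\Sigma)$, with $\rho$ as in
Proposition~\ref{prop_strong}, and put $e_j=0$ in $\Omega_+$. For $j\geq 1$ the
function $u_j=e_j-R_0(z)(H-z)e_j$, with $H$ applied separately in $\Omega_\pm$,
has the required properties.

Inductively, the $u_j$ are smooth up to $\Sigma$ in $\Omega_{2\e_1}$, and the
$w_j$ are smooth in $x_\Sigma$ and Lipschitz in $s$. By Lemma~\ref{lem_lap},
all these norms and the local $L^2$-norms of $u_j$ are bounded by $C\|f\|$,
uniformly in $z\in\cR$.

\textit{Step 2.} Define $v=\sum_{j=0}^n\e^ju_j$ outside $\Omega_\e$. Inside
$\Omega_\e$ put $v=\sum_{j=0}^n\e^jw_j+\ell$, where $\ell$ is affine in $s$ and
makes $v$ continuous at $s=\pm1$. By \eqref{hier} and Taylor's formula, $\ell$
is $\mathcal O(\e^{n+1}\|f\|)$ in $C^1(\Sigma\times[-1,1])$. Therefore
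$v\in H^1_{\rm loc}$ and
\[
(H_\e-z)v=f+r,\qquad \supp r\subset\overline{\Omega_\e},\qquad\|r\|\le C\e^n\|f\|.
\]
Moreover, $v\in H^1$ if $\Im z>0$, and $v$ is outgoing if $z$ is real.

Now take $f=Q\Gamma(\bar z)^*g$ and set $S^{(j)}(z)g=-2\pi i\Gamma(z)Qu_j$, so
that $G_{\e,n}(z)g=g-2\pi i\Gamma(z)Qv$. The first estimate follows from
$v-R_\e(z)f=R_\e(z)r$. For real $z=E$, Lemma~\ref{lem_unit} shows that
$G_{\e,n}^*G_{\e,n}-I$ has the quadratic form $4\pi\Im(v,r)$. As a form in
$f=Q\Gamma(E)^*g$ it is bounded by $C\e^n\|f\|^2$. Since $Q\Gamma(E)^*$ is of
trace class, the second estimate follows.
\end{proof}

\subsection{Asymptotics of the Birman--Schwinger operators}\label{sec_weyl}

In this subsection $V$ may be critical. Fix $E\in\R\setminus\{\pm m\}$ and
$\lambda\in\R$, and define in $L^2(\Omega_\e;\C^N)$
\[
J_\e=\sign V_\e,\qquad
K_\e=|V_\e|^{1/2}\bigl(\Re R(E)+\lambda\Im R(E)\bigr)|V_\e|^{1/2}.
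\]
By the explicit formulas for the free resolvent, see
\cite[Section~2.3]{BHS23}, the convolution kernel $G$ of the middle factor
satisfies on bounded sets
\begin{equation}\label{kernel}
G(x)=G^0(x)+\mathcal O(|x|^{3/2-\theta}),\qquad
G^0(x)=\frac{i\,\alpha\cdot x}{|\mathbb S^{\theta-1}|\,|x|^\theta}.
\end{equation}
The same is true for the kernel of $R(i)$. It is shown in
\cite[Section~3.3]{BHS23} that
$\|\one_{\Omega_\e}R(i)\one_{\Omega_\e}\|\le C\e$ for small $\e$. Applying the
Schur test to the difference of the two kernels we obtain $\|K_\e\|\le C$.

Let $J$ and $K$ be the two operators in the definition of
$\cN(x_\Sigma,\xi)$, regarded in $L^2((-1,1);\C^N)$, and let
$d\mu=(2\pi)^{1-\theta}d\xi\,d\sigma(x_\Sigma)$. The convolution kernel of
$h(x_\Sigma,\xi)^{-1}$ is
\begin{equation}\label{fibrekernel}
\frac12e^{-|\xi||s|}\Bigl(\frac{\alpha\cdot\xi}{|\xi|}+i(\alpha\cdot\nu)\sign s\Bigr),
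\end{equation}
which is also the tangential Fourier transform of $G^0(\cdot+s\nu)$. Thus
$\|K\|+\|K\|_2^2\le C\langle\xi\rangle^{-1}$, and
$\|K\|_4^4\le C\langle\xi\rangle^{-3}$ is $\mu$-integrable.

\begin{lemma}\label{lem_moments}
Let $P$ be a word in two letters which contains the second letter $p\ge4$
times. Then
\[
\lim_{\e\to0+}\e^{\theta-1}\tr P(J_\e,K_\e)=\int\tr P(J,K)\,d\mu.
\]
\end{lemma}

\begin{proof}
We dilate $\Omega_\e$ to the layer $L_\e=\e^{-1}\Omega_\e$ of thickness $2$.
With $G^\e(X)=\e^{\theta-1}G(\e X)$ and $X_{p+1}=X_1$, the trace becomes
\begin{equation}\label{cyclic}
\int_{L_\e^p}\tr\prod_{j=1}^p\bigl(M_j(X_j)\,G^\e(X_j-X_{j+1})\bigr)\,dX_1\cdots dX_p.
\end{equation}
Here each $M_j$ equals $V(x_\Sigma)q(s)$ or $|V(x_\Sigma)q(s)|$ at the point
$\e^{-1}x_\Sigma+s\nu(x_\Sigma)$. In particular, $M_j$ is bounded and
continuous in $x_\Sigma$. The estimates below show that \eqref{cyclic}
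converges absolutely. For $p=4$ they also show that $K_\e^2$ is
Hilbert--Schmidt, which justifies the formula.

We have $|G^\e(X-Y)|\le C|X-Y|^{1-\theta}$ on $L_\e\times L_\e$, and a ball of
radius $\varrho$ meets $L_\e$ in a set of measure at most
$C\min\{\varrho^\theta,\varrho^{\theta-1}\}$. The exponent $r=p/(p-1)$ lies
strictly between $1$ and $\theta/(\theta-1)$. Hence
\[
\sup_{\e}\sup_{X\in L_\e}\int_{L_\e}|X-Y|^{r(1-\theta)}\,dY<\infty,
\]
and the part of this integral where $|X-Y|\notin(\delta,1/\delta)$ tends to
zero with $\delta$, uniformly in $\e$ and $X$. By Young's inequality for
integral operators, the integral over $X_2,\dots,X_p$ in \eqref{cyclic} is
bounded by the product of $p$ such $L^r$-norms. It is therefore uniformly
bounded, and up to a uniformly small error it can be restricted to the set
where all $|X_j-X_{j+1}|$ lie in $(\delta,1/\delta)$.

Fix $X_1=\e^{-1}x_\Sigma+s_1\nu(x_\Sigma)$. On the restricted set write
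$X_j=\e^{-1}y_j+s_j\nu(y_j)$, where $y_j\in\Sigma$ lies over the point
$x_\Sigma+\e y_j'$ of the tangent plane. As $\e\to0$ we have
$X_j-X_1\to y_j'+(s_j-s_1)\nu(x_\Sigma)$ and $V(y_j)\to V(x_\Sigma)$, the
Jacobians tend to $1$, and $G^\e\to G^0$ by \eqref{kernel}. We use dominated
convergence and then let $\delta\to0$. The integral over $X_2,\dots,X_p$ thus
converges to the same integral over the flat layer, with $G^0$ and the constant
matrix $V(x_\Sigma)$.

This limit is a convolution in the tangential variables. By
\eqref{fibrekernel}, its integral over $s_1$ equals
$(2\pi)^{1-\theta}\int\tr P(J,K)\,d\xi$. Since
$dX_1=\e^{1-\theta}(1+\mathcal O(\e))\,ds_1\,d\sigma(x_\Sigma)$, the claim
follows by dominated convergence.
\end{proof}

\begin{proposition}\label{prop_weyl}
For all $E\in\R\setminus\{\pm m\}$ and $\lambda\in\R$ one has
$\e^{\theta-1}\ind(J_\e,K_\e)\to\mathfrak c$. If $\mathfrak c\ne0$, then
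$\ker(J_\e+K_\e)\neq\{0\}$ for arbitrarily small values of $\e$.
\end{proposition}

\begin{proof}
\textit{Step 1.} For $\varphi\in C_c((-1,1))$ and $l\in\{0,1\}$ we claim that
\begin{equation}\label{szego}
\e^{\theta-1}\tr\bigl(K_\e^l\varphi(J_\e+gK_\e)\bigr)\to
\int\tr\bigl(K^l\varphi(J+gK)\bigr)\,d\mu
\end{equation}
uniformly in $g\in[0,1]$. Write $\varphi(x)=(x^2-1)^4\varphi_1(x)$. Every term
of $(J+gK)^2-I$ contains a factor $K$. So if $\varphi_1$ is replaced by a
polynomial, then \eqref{szego} follows from Lemma~\ref{lem_moments}. All spectra
lie in a fixed compact interval. Approximating $\varphi_1$ there uniformly up
to $\kappa$ changes the traces by at most $C\kappa\|K_\e\|_4^4$ and
$C\kappa\|K\|_4^4$, respectively. As $\e^{\theta-1}\|K_\e\|_4^4\le C$ by
Lemma~\ref{lem_moments}, this proves \eqref{szego}.

\textit{Step 2.} Let $\delta<1/4$. Choose $\varphi\ge0$ in
$C_c((-\delta,\delta))$ with integral one, and a continuous $\psi$ with
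$\one_{[-\delta,\delta]}\le\psi\le\one_{[-2\delta,2\delta]}$. The eigenvalues
of $J+gK$ in $(-1,1)$ form analytic branches $\varkappa_j(g)$, and
\[
\tr(K\varphi(J+gK))=\sum_j\varkappa_j'(g)\varphi(\varkappa_j(g)).
\]
Integrate this over $g\in[0,1]$. Each branch contributes its net number of
upward crossings of zero, unless it ends in $[-\delta,\delta]$ at $g=1$, in
which case the error is at most one. Hence
\[
\Bigl|\ind(J,K)+\int_0^1\tr\bigl(K\varphi(J+gK)\bigr)\,dg\Bigr|\le\tr\psi(J+K).
\]
The same holds for $J_\e$ and $K_\e$, so \eqref{szego} gives
\[
\limsup_{\e\to0+}\bigl|\e^{\theta-1}\ind(J_\e,K_\e)-\mathfrak c\bigr|
\le2\int\tr\psi(J+K)\,d\mu.
\]
As $\delta\to0$ the right-hand side tends to $2\int\dim\ker(J+K)\,d\mu$. Along
each ray in $T_{x_\Sigma}\Sigma$ the operator $K$ is analytic in $|\xi|$ and
tends to zero at infinity. By the analytic Fredholm theorem $J+K$ is invertible
outside a discrete subset of the ray. So the last integral vanishes.

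\textit{Step 3.} Identify $L^2(\Omega_\e)$ unitarily with
$L^2(\Sigma\times(-1,1))$ by means of the coordinates $(x_\Sigma,t/\e)$. Then
$J_\e$ does not depend on $\e$. The kernel of $K_\e$ is weakly singular,
locally uniformly in $\e>0$, and continuous in $\e$ off the diagonal. Thus
$K_\e$ is norm continuous in $\e>0$. If $J_\e+K_\e$ were invertible for all
small $\e$, then $\ind(J_\e,K_\e)$ would be eventually constant by the homotopy
invariance of the spectral flow, and so $\mathfrak c=0$.
\end{proof}

It remains to compute $\cN(x_\Sigma,\xi)$ for electrostatic and Lorentz scalar
potentials. The equation that arises is a Zakharov--Shabat system, for which
the threshold $\pi/2$ is known from \cite{KS03}.

\begin{lemma}\label{lem_fibre}
Let $q\ge0$, $V(x_\Sigma)=\eta I_N+\tau\beta$, and $d=\eta^2-\tau^2$. If
$d\le0$, then $\cN(x_\Sigma,\xi)=0$. If $d>0$, then for almost every $\xi$
\[
\cN(x_\Sigma,\xi)=\sign(\eta)\,\frac N2\,\Bigl\lfloor\frac{\vartheta(1)}\pi+\frac12\Bigr\rfloor,
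\]
where $\vartheta$ solves
\begin{equation}\label{pruefer}
\vartheta'=\sqrt d\,q-|\xi|\sin2\vartheta,\qquad\vartheta(-1)=0.
\end{equation}
\end{lemma}

\begin{proof}
For $g>0$ the kernels of $J+gK$ and $h+gVq$ have the same dimension. Write
$\xi=k\omega$ with $k=|\xi|$. The matrix
$T=-i(\alpha\cdot\nu)(\alpha\cdot\omega)$ is a Hermitian involution with
eigenspaces of dimension $N/2$. It anticommutes with $A$, and $A^2=dI_N$. The
equation $(h+gVq)u=0$ reads $u'=(kT-igqA)u$. Its solutions which decay at
$-\infty$ are
\begin{equation}\label{zeromode}
u=(a-ibA)e,\quad Te=e,\qquad a'=ka-gdqb,\quad b'=-kb+gqa,
\end{equation}
with $a(-1)=1$ and $b(-1)=0$. They decay at $+\infty$ if and only if $a(1)=0$.
For $d\le0$ we have $a\ge1$ and $b\ge0$ on $[-1,1]$, so this never happens.

For $d>0$ the polar angle of $(a,\sqrt d\,b)$ solves \eqref{pruefer} with
$g\sqrt d$ in place of $\sqrt d$. Its value at $s=1$ increases strictly with
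$g$ from $0$ to $\vartheta(1)$. A kernel of dimension $N/2$ occurs each time
this value passes a point of $\pi/2+\pi\mathbb Z$. Since $J=\sign\eta$ on the
range of $K$, every such crossing has the sign of $\eta$.
\end{proof}

\section{Proof of the main results}\label{sec_main}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The self-adjointness of $H_0$ was shown in Proposition~\ref{prop_strong}.

(i) We use Cook's method. If $\widehat u\in C_c^\infty(\R^\theta\setminus\{0\})$,
then $\|e^{-itH}u\|_{L^2(\supp\chi)}=\mathcal O(t^{-2})$ by nonstationary
phase. Moreover, $H_\e(1-\chi)-(1-\chi)H=-Q$ for every $\e\ge0$. Hence
$W_\e^\pm u$ exists, and
\[
\|W_\e^\pm u-e^{itH_\e}e^{-itH}u\|\le C/|t|,\qquad\pm t\ge1,
\]
uniformly in $\e$. By Proposition~\ref{prop_strong},
$e^{-itH_\e}\to e^{-itH_0}$ strongly, uniformly for bounded $t$. It follows
that $W_\e^\pm u\to W_0^\pm u$. For $\pm t\ge t_0\ge1$ we also get
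\[
\|(e^{-itH_\e}-e^{-itH_0})W_0^\pm u\|\le\|W_\e^\pm u-W_0^\pm u\|+2C/t_0.
\]
This proves (i) on a dense set of $u$, and thus in general.

From now on let $V$ be noncritical. By Lemma~\ref{lem_lap} the spectrum of
$H_0$ in $\cJ$ is absolutely continuous, and compactly supported bounded
functions are locally Kato smooth on $\cJ$ for $H_0$ and for $H$. Therefore
$e^{itH}(1-\chi)e^{-itH_0}\one_\Delta(H_0)$ has strong limits as
$t\to\pm\infty$; see \cite[Section~4.5]{Y92}. The factor $1-\chi$ may be
omitted because $\chi\one_\Delta(H_0)$ is compact. This gives
$\ran W_0^\pm=\ran\one_\cJ(H_0)$.

(ii) Apply Lemma~\ref{lem_real} with $F=S_\e$ and $G=S_0$. The last term
vanishes by Lemma~\ref{lem_unit}, and the double integral tends to zero by
\eqref{Scomplex} and dominated convergence. By (i),
$(W_\e^+)^*W_\e^-\to(W_0^+)^*W_0^-$ weakly. So the function $S_0$ defined in
\eqref{Sdef} is indeed the scattering matrix of $H_0$.

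(iii) By \eqref{Scomplex} and Vitali's theorem, $\det S_\e\to\det S_0$ locally
uniformly in $\cU_+$. The limit has modulus one on $\cJ$ and so does not vanish
identically on either component of $\cU_+$. Hurwitz's theorem gives the claim.

(iv) The uniform convergence of $S_\e$ follows from Lemma~\ref{lem_lap} and
\eqref{Sdef}. Put $L(z)=\chi-R(z)Q$. From \eqref{out} and its adjoint we obtain
\[
R_\e(z)-R(z)=L(z)\bigl(R_\e(z)-R(z)\bigr)L(\bar z)^*,\qquad\e\ge0.
\]
This has two consequences. First, $D_\e=R_0(i)-R_\e(i)$ satisfies
$\|\langle x\rangle D_\e\langle x\rangle\|\le C\|D_\e\|$, because
$\langle x\rangle L(\pm i)$ is bounded. Second, by Lemma~\ref{lem_lap} the
operators $\langle x\rangle^{-1}R_\e(z)\langle x\rangle^{-1}$ are uniformly
bounded for $\Re z\in\Delta'$ and small $\e\ge0$. By Kato's theorem
\cite[Sections~4.3 and~4.5]{Y92} this implies
\[
\int_\R\|\langle x\rangle^{-1}e^{-itH_\e}\one_{\Delta'}(H_\e)u\|^2\,dt\le C\|u\|^2 .
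\]
We integrate the identity
\[
\frac d{dt}R_\e(i)e^{itH_\e}e^{-itH_0}R_0(i)=ie^{itH_\e}D_\e e^{-itH_0}
\]
and use the Cauchy--Schwarz inequality to find
\[
\sup_{t\in\R}\bigl\|\one_{\Delta'}(H_\e)(e^{itH_\e}e^{-itH_0}-I)\one_\Delta(H_0)\bigr\|
\le C\|D_\e\|\to0.
\]
Norm resolvent convergence also gives
$\|\one_{\R\setminus\Delta'}(H_\e)\one_\Delta(H_0)\|\to0$, and \eqref{alltime}
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For small $\e$ the functions $G_{\e,2n}=S_0+\mathcal O(\e)$ have uniformly
bounded inverses on $\cR$. Lemma~\ref{lem_real} and
Proposition~\ref{prop_layer} yield
$\int_\Delta\|S_\e-G_{\e,2n}\|_2^2\,dE\le C\e^{2n}$, which implies the
expansion. If $z\in\cR$ and $\Im z\ge\e^n$, then
Proposition~\ref{prop_layer} with $n+1$ in place of $n$ gives
$\|S_\e(z)-S_0(z)\|\le C\e$. For small $\e$ the operator $S_\e(z)$ is then
invertible, so $\bar z$ is not a resonance.
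\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Formula \eqref{weyl} is Proposition~\ref{prop_weyl} with $\lambda=0$. Item (i)
follows from the same proposition and the Birman--Schwinger principle.

(ii) Choose $\lambda\in\R$ with $\zeta=(\lambda+i)/(\lambda-i)$. By
Proposition~\ref{prop_weyl} there are arbitrarily small $\e$ and $f\ne0$ with
$(J_\e+K_\e)f=0$. Write $w=|V_\e|^{1/2}$, $\Gamma=\Gamma(E)$, and
$X=J_\e+wR(E)w$. By the resolvent identity $X$ is invertible, with
$X^{-1}=J_\e-J_\e wR_\e(E)wJ_\e$. Thus \eqref{Sstat} becomes
\[
S_\e(E)=I-2\pi i\,\Gamma wX^{-1}w\Gamma^*.
\]
With $g=\Gamma wf$ the equation for $f$ reads $Xf=\pi(i-\lambda)w\Gamma^*g$.
Hence $g\ne0$ and
\[
S_\e(E)g=g-\frac{2i}{i-\lambda}\,g=\zeta g.
\]
A norm limit of $S_\e(E)$ would therefore contain the whole unit circle in its
spectrum. This is impossible for a compact perturbation of the identity.

(iii) Suppose that a closed disc in $\cU$ centered at $E$ contains no resonance
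of $H_\e$ for all small $\e$. Write $y=\Im z$. The function
$\ell_\e=\log|\det S_\e|$ is harmonic in the upper half of the disc and
vanishes on its diameter. By \eqref{Scomplex} we have $\ell_\e\le C/y$, and
$\ell_\e$ stays bounded at a fixed interior point where $\det S_0\neq0$. The
Poisson kernel of the half-disc for this point is comparable to $y$ on the arc.
So the integral of $y|\ell_\e|$ over the arc is bounded, and hence
$|\ell_\e|\le C$ on the half-disc of half the radius.

The inequality $\|S^{-1}\|\le e^{\|S-I\|_1}/|\det S|$ now shows that
$\|S_\e(z)\|\le Ce^{C/|y|}$ on both halves of the smaller disc. By Levinson's
theorem \cite[Section~VII.D]{K88}, holomorphic functions with a common majorant
$M(|y|)$, where $M$ is decreasing and $\log\log M$ is integrable, are locally
uniformly bounded. We apply this to the matrix elements of $S_\e$. Vitali's
theorem and \eqref{Scomplex} then imply that $S_\e(E)$ converges in norm,
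contradicting (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\max d<\pi^2/4$, then $V$ is noncritical and $H_\e\to H_0$ in the norm
resolvent sense by \cite[Theorem~2.1]{BHS25}. Thus (i) follows from
Theorem~\ref{thm1}~(iv).

Let $\max d>\pi^2/4$. By Lemma~\ref{lem_fibre} the function $\cN$ does not
change sign. Since $\vartheta(1)\to\sqrt d$ as $\xi\to0$, it is nonzero on a
set of positive measure. So $\mathfrak c\ne0$, and Theorem~\ref{thm3} applies.
Finally, $W_\e^\pm$ is the strong limit of $e^{itH_\e}e^{-itH_0}W_0^\pm$.
Hence \eqref{alltime} would imply
$\|(W_\e^\pm-W_0^\pm)\one_\Delta(H)\|\to0$. Then $S_\e$ would converge
uniformly on $\Delta$, contrary to Theorem~\ref{thm3}~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Proposition~\ref{prop_beam} below gives
$\limsup_{\e\to0}\dist(E,\sigma(H_\e))\le C/L$ for every $E$ and every $L>0$.
So the distance tends to zero pointwise. It is $1$-Lipschitz in $E$ and
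vanishes for $|E|\ge|m|$, so the convergence is uniform.
\end{proof}

\begin{remark}
Let $\theta=3$, $q=\frac12\one_{(-1,1)}$, and let $\eta,\tau$ be constant with
$d>0$. Solving \eqref{zeromode} gives
\[
\mathfrak c=\sign(\eta)\frac{|\Sigma|}{2\pi}\sum_jk_j^2,\qquad
\sqrt{d-4k_j^2}-\arcsin\frac{2k_j}{\sqrt d}=\Bigl(j+\frac12\Bigr)\pi,
\]
where $j\ge0$ runs over the integers with $(j+\frac12)\pi<\sqrt d$. For
$V=2\pi I_4$ one has $H_0=H$, but $\mathfrak c>0$. Thus $\mathfrak c$ records
information that is lost in the renormalization $V\mapsto\widetilde V$. That
strongly trapped states affect only few energies, as in Theorem~\ref{thm2}, is
known in high frequency scattering from \cite{LSW21}.
\end{remark}

\begin{remark}
We do not treat unbounded $\Sigma$, the convergence of the scattering matrices
for critical $V$, or the borderline case $\max d=\pi^2/4$ of
Corollary~\ref{cor}.
\end{remark}

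\appendix

\section{Quasimodes along a geodesic}\label{app}

We combine the zero modes \eqref{zeromode} with the Gaussian beam construction
of \cite{R82}. The link between nonclosed geodesics and dense spectral
quantities goes back to Helton \cite{H77}.

\begin{proposition}\label{prop_beam}
Under the assumptions of Theorem~\ref{thm4} there is $C>0$ with the following
property. For all $E\in\R$ and $L>0$ there are normalized $f_\e\in\dom H_\e$
such that $\limsup_{\e\to0+}\|(H_\e-E)f_\e\|\le C/L$.
\end{proposition}

\begin{proof}
\textit{Step 1.} In \eqref{pruefer} we have $\vartheta(1)\to\sqrt d>\pi/2$ as
$|\xi|\to0$, and $\vartheta(1)\to0$ as $|\xi|\to\infty$. Fix $k=|\xi|$ such
that $\vartheta(1)=\pi/2$. Since $q\ge0$, the function $\vartheta$ stays
nonnegative and cannot return to $\pi/2$ once it has exceeded this value. Thus
$0\le\vartheta\le\pi/2$. The functions $a,b$ in \eqref{zeromode}, with $g=1$,
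therefore decay exponentially and satisfy $\int_\R ab\,ds>0$.

Let $\omega$ be a unit tangent vector and $h_V=h(x_\Sigma,k\omega)+Vq$. Using
$\alpha\cdot\omega=i(\alpha\cdot\nu)T$ we find for $u=(a-ibA)e\in\ker h_V$ that
\[
((\alpha\cdot\omega)u,u)=-2\langle Ve,e\rangle\int_\R ab\,ds.
\]
The matrix $V$ is definite because $d>0$. Hence there is $c_0>0$, depending
only on $\eta$, $\tau$, and $q$, such that
\begin{equation}\label{definite}
c_0\|u\|^2\le|((\alpha\cdot\omega)u,u)|\le\|u\|^2,\qquad u\in\ker h_V.
\end{equation}

\textit{Step 2.} Let $\gamma:[0,L]\to\Sigma$ be a unit speed segment of a
nonclosed geodesic. Let $(\varsigma,y)$ be Fermi coordinates on a thin strip
immersed in $\Sigma$ along $\gamma$, and let $\kappa$ be the Gauss curvature
along $\gamma$. The solution of $M'+M^2+\kappa=0$, $M(0)=i$, exists on $[0,L]$
and has $\Im M>0$. The phase $\Phi=\varsigma+\frac12M(\varsigma)y^2$ satisfies
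$\nabla\Phi\cdot\nabla\Phi=1+\mathcal O(|y|^3)$, with the bilinear product.

Define $T$ and $h_V$ on the strip with the complex tangent field
$\omega=\nabla\Phi/\sqrt{\nabla\Phi\cdot\nabla\Phi}$, which equals $\gamma'$
for $y=0$. Then $T$ is still an involution anticommuting with $A$. If
$e(\varsigma)$ is smooth and $Te=e$ along $\gamma$, then
\[
u_0=\tfrac12\bigl(a(s)-ib(s)A\bigr)(I+T)e(\varsigma)
\]
solves $h_Vu_0=0$ on the whole strip.

Let $\mathcal W=-d\nu$ be the Weingarten map, so that
$\nabla=\nu\partial_t+(I-t\mathcal W)^{-1}\nabla_\Sigma$. Put
\[
\mathcal L=-i\alpha\cdot\nabla_\Sigma+ks\,\alpha\cdot\mathcal W\nabla\Phi+m\beta-E,
\]
and let $\Pi$ be the orthogonal projection onto $\ker h_V$ along $\gamma$. The
condition $\Pi\mathcal Lu_0=0$ on $\gamma$ is a linear first order differential
equation for $e$. Its leading coefficient $-i\Pi(\alpha\cdot\gamma')\Pi$ is
invertible by \eqref{definite}. We choose a nontrivial solution.

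Zero is an isolated eigenvalue of $h_V$, so on $\gamma$ we can solve
$h_Vu_1=-\mathcal Lu_0$ with $\Pi u_1=0$. The solution is smooth in
$\varsigma$. It decays exponentially in $s$ together with its first
derivatives, because $h_V$ has constant coefficients for $|s|>1$. We extend
$u_1$ independently of $y$.

With $s=t/\e$ and a fixed cutoff $\chi_2(y,t)$ equal to $1$ near the origin,
set
\[
v_\e=\e^{-3/4}\chi_2\,e^{ik\Phi/\e}(u_0+\e u_1).
\]
By construction there is $c_1>0$ such that
\[
|(H_\e-E)v_\e|\le C_L\,\e^{-3/4}\bigl(\e^{-1}|y|^3+|y|+\e\bigr)
e^{-c_1(y^2/\e+|s|)}.
\]
The $L^2$-norm of the right-hand side is $\mathcal O(\e^{1/2})$.

\textit{Step 3.} Along $\gamma$ define
\[
n=\Bigl(\frac\pi{k\Im M}\Bigr)^{1/2}\|u_0\|^2,\qquad
j=\Bigl(\frac\pi{k\Im M}\Bigr)^{1/2}((\alpha\cdot\gamma')u_0,u_0).
\]
For real $\rho\in C_c^\infty((0,L))$, Step~2 gives as $\e\to0$
\begin{gather*}
\|\rho v_\e\|^2\to\int\rho^2n\,d\varsigma,\qquad
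\|(H_\e-E)\rho v_\e\|^2\to\int(\rho')^2n\,d\varsigma,\\
\Im((H_\e-E)\rho v_\e,\rho v_\e)\to-\int\rho\rho'j\,d\varsigma.
\end{gather*}
The last quantity vanishes by symmetry, so $j$ is constant. By \eqref{definite}
we have $0<|j|\le n\le|j|/c_0$. Choosing $\rho(\varsigma)=\rho_0(\varsigma/L)$
with a fixed $\rho_0\neq0$, we obtain
\[
\lim_{\e\to0+}\frac{\|(H_\e-E)\rho v_\e\|}{\|\rho v_\e\|}\le\frac CL
\]
with $C$ independent of $L$ and $E$.

Finally, we transfer $\rho v_\e$ to $\R^3$ by summing over the sheets of the
immersed strip. As the geodesic is not closed, $\gamma$ has finitely many
self-intersections, all of them transversal. On each sheet both $\rho v_\e$ and
$(H_\e-E)\rho v_\e$ concentrate on $\gamma$, and their squared norms in a
$\delta$-neighbourhood of a crossing are $\mathcal O(\delta)$. Hence different
sheets are asymptotically orthogonal, and the limits above are unchanged.
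Normalizing gives $f_\e$.
\end{proof}

\end{document}
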